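\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Transversal arrangements of Fermat cubics\\ and the Harbourne index $-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Halphen cubics of order $m$ have Harbourne index tending to $-4$, but they
are tangent to one another. We give equations, in all orders, for arrangements
of Fermat cubics that have the same limit and only ordinary singularities.
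This determines the degree $3$ Harbourne constant of the plane: it is $-4$.
For every $d\ge3$ we prove that the least index of an arrangement of $k$ smooth
curves of degree $d$, transversal or not, tends to $-4$ as $k\to\infty$.
We also find the optimal arrangements in the four pencils containing the
Halphen cubics.
\end{abstract}

\section*{Introduction}

To every integer $n>1$ prime to $6$ we attach an arrangement of
$\frac12(n^2-1)$ complex plane cubics. All of them are projectively equivalent
to the Fermat cubic, any two meet transversally, and almost all of the
intersection points are quadruple.

By an \emph{arrangement} on a smooth complex projective surface we mean a union
$C=C_1+\dots+C_k$ of $k\ge2$ distinct smooth irreducible curves. It is
\emph{transversal} if its singularities are ordinary. Suppose that $C$ has
$s>0$ multiple points $p$, infinitely near ones included, with multiplicities
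$r_p$. Its \emph{Harbourne index} and its \emph{defect} are
\[
   h(C)=\frac1s\Big(C^2-\sum_p r_p^2\Big),\qquad \delta(C)=s\,\big(h(C)+4\big).
\]

Roulleau and Urz\'ua \cite{RU} derived arrangements of elliptic curves on a
rational surface from an example of Hirzebruch \cite{Hir}, and Roulleau
\cite{Rou} showed that the indices of the resulting arrangements of plane cubics
tend to $-4$. Bauer, Harbourne, Ro\'e and Szemberg
\cite[Theorems 1 and 2]{BHRS} identified these curves as the Halphen cubics of
order $m$ and described their singularities; they also found the equations for
$m\le2$. An arrangement of this kind with $k$ components has $3k$ infinitely
near triple points, so it is not transversal.

Transversal arrangements were taken up by Pokora, Roulleau and Szemberg
\cite{PRS}. They defined the \emph{degree $d$ Harbourne constant} $H_d(\P^2)$
as the infimum of $h(C)$ over transversal arrangements of plane curves of degree
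$d$, and proved $H_d(\P^2)\ge-4-\frac52d^2+\frac92d$ for $d\ge 3$. For cubics
this bound is $-13$. On the side of examples, Wiman's lines have index
$-225/67$ \cite{BDH}. Pokora and Ro\'e \cite{PR} improved on this with curves
having ordinary singularities and indices tending to $-25/7\approx-3.571$.

Our first result removes the tangencies from \cite[Theorem 1]{BHRS} while
keeping the limit $-4$. A single formula gives the equations in all orders.

\begin{introtheorem}\label{thm:cubics}
Let $n>1$ be prime to $6$, let $k=\frac12(n^2-1)$, and let $\xi$ run through the
$k$ roots of the $n$-th division polynomial of the elliptic curve
$\eta^2=\xi^3+1$. For general $\alpha,\beta\in\C$, the cubics
\[
   C_\xi:\qquad
   y^3=(x-\alpha z)\Big(4\xi z^2-\frac{3(x-\xi^2z)^2}{\xi^3+1}\Big)+\beta z^3
\]
are projectively equivalent to the Fermat cubic and form a transversal
arrangement $C$. Its singular points are three $k$-fold points, $3k$ nodes,
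$k$ triple points and $\frac12k(k-3)$ quadruple points. Hence
\[
   h(C)=-\frac{2k(2k-3)}{(k+2)(k+3)} .
\]
\end{introtheorem}

For $n=11$ the index is already $-780/217<-25/7$. The construction extends to
all higher degrees, and its limit is the best possible in each of them.

\begin{introtheorem}\label{thm:limit}
Let $d\ge3$. Let $h_d(k)$ be the least index of an arrangement of $k$ plane
curves of degree $d$, and let $h_d^{\rm tr}(k)$ be the least index of a
transversal one. There is a constant $c=c(d)$ such that, for all $k\ge2$,
\[
   -4-\frac c{\sqrt k}\ \le\ h_d(k)\ \le\ h_d^{\rm tr}(k)\ \le\ -4+\frac c{\sqrt k}.
\]
Moreover $h_d(k)\ge-4-d(d-3)$. In particular
\[
   H_3(\P^2)=-4,\qquad\text{and}\qquad -4-d(d-3)\le H_d(\P^2)\le-4 .
\]
\end{introtheorem}

The limit is $-4$ also in every sufficiently ample linear series on every smooth
projective surface (Theorem \ref{thm:surface}). We do not decide whether the
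infimum $H_3(\P^2)$ is attained, nor whether an individual arrangement of plane
curves of degree $d\ge4$ can have index below $-4$.

Our last result sharpens \cite[Theorem 1]{BHRS} in its own setting. The Halphen
cubics lie in four pencils, called the Hesse singular point cubic pencils, and
their arrangements have defect $48+3k$. Replacing the torsion subgroup that
defines them by a suitable coset gives what we call \emph{shifted Halphen
arrangements}. These have tangencies at only three of the twelve base points, and
they turn out to be optimal.

\begin{introtheorem}\label{thm:shifted}
Let $C$ be an arrangement of $k$ smooth members of the Hesse singular point cubic
pencils, not all from the same pencil. If $k$ is large enough, then
\[
   \delta(C)\ge48+\tfrac34(k+1),
\]
with equality if and only if $C$ is a shifted Halphen arrangement. For the
shifted arrangements $h(C)+4\sim4/k$, whereas $h(C)+4\sim16/k$ for the Halphen
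cubics of order $m$.
\end{introtheorem}

Section \ref{sec:parabolas} derives an arrangement of parabolas from two
identities for the equianharmonic $\wp$-function, and deduces Theorem
\ref{thm:cubics}. Section \ref{sec:limit} treats other linear series and proves
Theorem \ref{thm:limit}. Section \ref{sec:shifted} returns to the Halphen cubics
and proves Theorem \ref{thm:shifted}.

\section{Parabolas and transversal cubics}\label{sec:parabolas}

Let $C=\sum C_i$ be an arrangement, $Z$ its set of multiple points (proper or
infinitely near), and $Z_i\subset Z$ the subset lying on $C_i$. The components
are smooth, so $r_p$ is the number of $Z_i$ containing $p$. Blowing up $Z$ makes
the strict transforms $D_i$ disjoint. Hence $|Z_i\cap Z_j|=C_i\cdot C_j$ for
$i\ne j$, and $D_i^2=C_i^2-|Z_i|$. This gives the formulas
\begin{equation}\label{eq:index}
   s\,h(C)=\sum_iC_i^2-\sum_{p\in Z}r_p,\qquad
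   \delta(C)=\sum_iC_i^2+\sum_{p\in Z}(4-r_p),
\end{equation}
which we use throughout.

Put $\omega=e^{2\pi i/3}$ and $\theta=\omega-\omega^2$, so that $\theta^2=-3$.
Let $T$ be the elliptic curve $\eta^2=\xi^3+1$, uniformized by $\xi=\wp$ and
$\eta=\wp'/2$. It has complex multiplication by $\Z[\omega]$, and
\[
   \wp'^2=4\wp^3+4,\qquad \wp(\omega a)=\omega\wp(a),\qquad
   \wp(a)=a^{-2}+O(a^4).
\]
Consider the following four homomorphisms $T\times T\to T$ in the variables
$(a,b)$:
\[
   \ell_1=a,\qquad\ell_2=b,\qquad\ell_3=\omega a+\omega^2b,\qquad
   \ell_4=\omega^2a-\omega b .
\]
In the coordinates $(a,-\omega b)$ their kernels are the two axes, the diagonal
and the graph of $e^{2\pi i/6}$. These are the four curves of \cite{Hir}.
The automorphisms $(a,b)\mapsto(b,-a)$ and
$(a,b)\mapsto(a,\omega b-\omega^2a)$ transform $(\ell_1,\ell_2,\ell_3,\ell_4)$
into
\begin{equation}\label{eq:symmetry}
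   (\ell_2,-\ell_1,-\ell_4,\ell_3)\qquad\text{and}\qquad
   (\ell_1,-\ell_4,\ell_2,-\ell_3).
\end{equation}
So the group they generate permutes the $\pm\ell_i$ doubly transitively. It is a
complex reflection group; for quotients of abelian surfaces by such groups see
\cite{KTY}. All we need are two relations among its invariants.

\begin{lemma}\label{lem:identities}
The elementary symmetric functions $e_1,\dots,e_4$ of
$\wp(\ell_1),\dots,\wp(\ell_4)$ satisfy
\[
   e_3+4=0,\qquad e_2^2+12(e_1+e_4)=0 .
\]
\end{lemma}

\begin{proof}
The left hand sides are rational functions on $T\times T$, regular off the four
curves $\ell_i=0$. We show that both are regular and vanish at a general point
of $\ell_1=0$. By \eqref{eq:symmetry} they then have no poles, so they are
constant, and hence zero.

Take local coordinates $(\eps,c)$ with $(a,b)=(-\theta\eps,\,c+\eps)$. Then
\[
   \ell_2=c+\eps,\qquad-\ell_4=\omega c+\eps,\qquad\ell_3=\omega^2c+\eps .
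\]
Writing $p=\wp(c)$ and $p'=\wp'(c)$, and using $\wp''=6\wp^2$, we have
\[
   \wp(\omega^jc+\eps)=\omega^jp+p'\eps+3\omega^{2j}p^2\eps^2+O(\eps^3).
\]
Let $f_1,f_2,f_3$ be the elementary symmetric functions of these three values.
Replacing $\eps$ by $\omega\eps$ permutes the values and multiplies them by
$\omega$. So the expansion of $f_m$ in $\eps$ involves only exponents congruent
to $m$ modulo $3$, and we obtain
\[
   f_1=3p'\eps+O(\eps^4),\qquad f_2=3(p'^2-3p^3)\eps^2+O(\eps^5),\qquad
   f_3=p^3+O(\eps^3).
\]
Since $\wp(\ell_1)=-1/(3\eps^2)+O(\eps^4)$, it follows that
\begin{align*}
   e_1&=-\frac1{3\eps^2}+O(\eps), & e_2&=-\frac{p'}\eps+O(\eps^2),\\
   e_3&=4p^3-p'^2+O(\eps^3), & e_4&=-\frac{p^3}{3\eps^2}+O(\eps).
\end{align*}
As $p'^2=4p^3+4$, both left hand sides are $O(\eps)$.
\end{proof}

\paragraph{The parabolas.}
For $\xi^3\ne-1$ define the quadratic form
\[
   q_\xi(x,z)=4\xi z^2-\frac{3(x-\xi^2z)^2}{\xi^3+1},
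\]
and let $Q_\xi$ be its graph in the total space of $\mathcal O_{\P^1}(2)$. Over
$z=1$ this is the parabola $t=q_\xi(x,1)$ in the $(x,t)$-plane. Its vertex is
$(\xi^2,4\xi)$, so distinct parameters give distinct parabolas. We have
\[
   (\xi^3+1)\big(q_\xi(x,1)-t\big)=\xi^4-t\xi^3+6x\xi^2+4\xi-(t+3x^2).
\]
Suppose that no $\ell_i$ vanishes at $(a,b)$, and let $P(a,b)$ be the point
$(x,t)=(e_2/6,\,e_1)$. At this point Lemma \ref{lem:identities} gives
\begin{equation}\label{eq:quartic}
   (\xi^3+1)\big(q_\xi(x,1)-t\big)=\prod_{i=1}^4\big(\xi-\wp(\ell_i(a,b))\big).
\end{equation}
Thus the parabolas through $P(a,b)$ are exactly those with parameters
$\wp(\ell_i(a,b))$. The point and the multiset of these four values determine
each other.

\begin{proposition}\label{prop:parabolas}
Let $G\subset T$ be a subgroup with $\omega G=G$, whose order $2k+1>1$ is prime
to $6$, and let $\Xi=\wp(G\setminus\{0\})$. Any two of the $k$ curves $Q_\xi$,
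$\xi\in\Xi$, meet in two distinct points. The singular points of their union are
$k$ nodes, $k/3$ triple points and $k(k-3)/6$ quadruple points.
\end{proposition}

\begin{proof}
Multiplication by $2$ and by $\theta$ is injective on $G$. Hence for
$a\in G\setminus\{0\}$ the six points $\pm\omega^ja$ are distinct. In particular
$\xi^3\ne0,-1$ for $\xi\in\Xi$. Since $q_\xi(1,0)=-3/(\xi^3+1)$, two curves
$Q_\xi\neq Q_{\xi'}$ meet over $z=0$ exactly when $\xi'=\omega^{\pm1}\xi$. This
accounts for $k/3$ triple points.

Let $\xi=\wp(a)$ and $\xi'=\wp(b)$ be distinct, with $a,b\in G\setminus\{0\}$.
The point $P(a,b)$ is defined unless $b\in\{\omega a,-\omega^2a\}$. If
$\xi'=\omega^{\pm1}\xi$, then one of $P(a,\pm b)$ is defined, and together with
the point over $z=0$ we have two points of $Q_\xi\cap Q_{\xi'}$. Otherwise both
of $P(a,\pm b)$ are defined, and we claim that they are distinct. If they were
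equal, \eqref{eq:quartic} would force $\ell_3(a,b)$ to be one of
$\pm\ell_3(a,-b)$, $\pm\ell_4(a,-b)$. But the four differences are
\[
   2\omega^2b,\qquad2\omega a,\qquad\theta(a-b),\qquad-(a+b),
\]
and none of them is zero. In both cases we have found two points of
$Q_\xi\cap Q_{\xi'}$. There are no others, because $q_\xi-q_{\xi'}$ is a nonzero
quadratic form.

So every singular point with $z\ne0$ is some $P(a,b)$ with $a,b\in G$, and all
four roots in \eqref{eq:quartic} belong to $\Xi$. The point is quadruple unless
two roots coincide. In that case we may assume $b=\pm a$, by
\eqref{eq:symmetry}. The roots are then $\wp(a)$, three times, and
$\wp(\theta a)$. These two values differ, since $\theta-1=2\omega$ and
$\theta+1=-2\omega^2$. We obtain exactly one node for each element $\wp(a)$ of
$\Xi$. Finally, if $t_4$ is the number of quadruple points, counting the
intersections of pairs gives $k(k-1)=k+3\cdot\frac k3+6t_4$.
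\end{proof}

\paragraph{From parabolas to cubics.}
Pulling back by finite morphisms is a standard way to transport Harbourne indices
\cite{Rou,PR}. We pull back by a rational map instead. Its base points are
simple points of every component, and their number does not depend on $k$.

\begin{proof}[Proof of Theorem \ref{thm:cubics}]
Apply Proposition \ref{prop:parabolas} to $G=T[n]$. Then $\Xi$ is the set of
roots of the $n$-th division polynomial. Let $\Sigma$ be the singular set of
$\bigcup_{\xi\in\Xi} Q_\xi$. Choose $\alpha$ so that no point of $\Sigma$ lies
over $(\alpha:1)$. Then choose $\beta\ne0$ so that each of the binary cubics
\[
   g_\xi=(x-\alpha z)q_\xi+\beta z^3,\qquad\xi\in\Xi,
\]
has three distinct roots, none of which lies under a point of $\Sigma$. Since
$g_\xi(1,0)\ne0$, this excludes only finitely many $\beta$.

A binary cubic with distinct roots is a sum of the cubes of two independent
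linear forms. So $C_\xi=\{y^3=g_\xi\}$ is projectively equivalent to the Fermat
cubic. For $\xi'\ne\xi$, the intersection $C_\xi\cap C_{\xi'}$ is cut out on
$C_\xi$ by
\[
   (x-\alpha z)(q_\xi-q_{\xi'})=0 .
\]
These are three distinct lines through $(0:1:0)\notin C_\xi$, and by the choice
of $\beta$ each of them meets $C_\xi$ in three distinct points. The two cubics
therefore meet in nine distinct points, hence transversally.

The three points on $x=\alpha z$ are common to all $k$ cubics. Any other point
$(x:y:z)$ of $C_\xi$ lies on $C_{\xi'}$ if and only if
$q_\xi(x,z)=q_{\xi'}(x,z)$. So each point of $\Sigma$ gives three singular points
of $C$ of the same multiplicity, and all the remaining singular points arise in
this way. This is the stated list. It yields $s=\frac12(k+2)(k+3)$ and
$\sum r_p=2k^2+6k$, and \eqref{eq:index} gives the index.
\end{proof}

\section{The limit in a sufficiently ample linear series}\label{sec:limit}

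In this section $Y$ is a smooth projective surface, $M$ is a very ample divisor
on $Y$, and $L$ is a divisor such that $\mathcal O_Y(L-3M)$ is globally
generated. In the plane, with $M$ a line, this means $\deg L\ge3$. Constants may
depend on $Y$, $M$ and $L$.

\begin{theorem}\label{thm:surface}
There is a constant $c$ such that the following hold for all $k\ge2$.
\begin{itemize}
\item[\rm a)] Some transversal arrangement of $k$ members of $|L|$ has
   $h\le-4+c/\sqrt k$.
\item[\rm b)] Every arrangement of $k$ members of $|L|$ has $h\ge-4-c/\sqrt k$.
\end{itemize}
\end{theorem}

We begin with the construction.

\begin{proposition}\label{prop:construction}
Let $k$ be as in Proposition \ref{prop:parabolas}, and put $e=L\cdot M$. There is
a transversal arrangement of $k$ members of $|L|$ whose singular points are
$L\cdot(L-2M)$ points of multiplicity $k$, together with $ek$ nodes, $ek/3$
triple points and $ek(k-3)/6$ quadruple points.
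\end{proposition}

\begin{proof}
Let $(x_j:z_j)\in\P^1$ be the distinct points lying under the singular points of
$\bigcup_{\xi\in\Xi}Q_\xi$. Choose general sections $u,v$ of $M$ and $w$ of the
very ample divisor $L-2M$. By Bertini's theorem the curves
$M_j=\{z_ju=x_jv\}$ and $W=\{w=0\}$ are smooth, and $R=W+\sum M_j$ is reduced.
There are at least two curves $M_j$, so the points $u=v=0$ are singular on $R$.
Now choose a general section $g$ of $L$, and put
\[
   C_\xi=\{g=w\,q_\xi(u,v)\},\qquad\xi\in\Xi .
\]
Taken by itself, each $C_\xi$ is a general member of the very ample series $|L|$.
So each is smooth and irreducible, avoids the singular points of $R$, and meets
$R$ transversally.

For $\xi'\ne\xi$, the curve $C_{\xi'}$ cuts the same divisor on $C_\xi$ as
$w\,(q_\xi-q_{\xi'})(u,v)=0$ does. The latter curve is $W+M_j+M_{j'}$ for some
$j\ne j'$. So this divisor is reduced, and the arrangement is transversal. The
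$L\cdot(L-2M)$ points $g=w=0$ lie on all components. Each of the $e$ points of
$C_\xi\cap M_j$ lies on $C_{\xi'}$ if and only if
$q_\xi(x_j,z_j)=q_{\xi'}(x_j,z_j)$. The count now follows from Proposition
\ref{prop:parabolas}.
\end{proof}

\paragraph{The lower bound.}
We use two published results.
\begin{itemize}
\item The logarithmic Miyaoka--Yau inequality \cite{Miy}. Let $D$ be a reduced
normal crossing divisor on a smooth projective surface $X$, and suppose that a
positive multiple of $K_X+D$ is linearly equivalent to an effective divisor. Then
$(K_X+D)^2\le3\chi_{\rm top}(X\setminus D)$.
\item Deza's theorem \cite{Dez}. Consider more than $m^2-m+1$ distinct sets with
at most $m$ elements each. If their pairwise intersections all have the same
cardinality, then these intersections are all equal. (One reduces to sets of
exactly $m$ elements by adding new elements to each set.)
\end{itemize}

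Let $C$ be an arrangement of $k$ members of $|L|$. With $Z$, $Z_i$, $D_i$ as in
Section \ref{sec:parabolas}, put
\[
   \lambda=L^2,\qquad a_i=|Z_i|-\lambda=-D_i^2\ge0,\qquad A=\sum_ia_i=-s\,h(C).
\]
Put also $\gamma=L\cdot(K_Y+L)$ and $c_Y=3c_2(Y)-K_Y^2$. The next lemma is a
direct application of Miyaoka's inequality, of the kind made in
\cite{BDH,Rou,PRS}. The inequality $k\le s$ is in \cite{PRS} for transversal
arrangements without a common point.

\begin{lemma}\label{lem:miyaoka}
We have $\gamma\ge0$ and $A\le4s+\gamma k+c_Y$. If $A>0$, then all $a_i$ are
positive and $k\le s$.
\end{lemma}

\begin{proof}
By Kodaira vanishing, $h^0(K_Y+jM)$ is given for $j\ge1$ by a polynomial of
degree $2$ in $j$. So it is nonzero for some $j\le3$, and hence
$|K_Y+L|\ne\emptyset$. In particular $\gamma\ge0$.

Let $\pi:X\to Y$ be the blow-up of $Z$, let $E_p$ be the total exceptional
divisors, and put $D=\sum D_i$. Since
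\[
   K_X+D_1\sim\pi^*(K_Y+L)+\sum_{p\in Z\setminus Z_1}E_p ,
\]
Miyaoka's inequality applies to $(X,D)$. The curves $D_i$ are smooth and
disjoint, and each has Euler number $-\gamma$. Hence
\[
   (K_X+D)^2=K_Y^2-s+2\gamma k+A,\qquad
   \chi_{\rm top}(X\setminus D)=c_2(Y)+s+\gamma k,
\]
and the bound on $A$ follows.

Suppose that $a_i=0$ for some $i$. Then $Z_i$ is contained in every $Z_j$, so it
equals every pairwise intersection. Thus $Z=Z_i$ and $A=0$. If instead all $a_i$
are positive, then the Gram matrix of the characteristic vectors of the $Z_i$ in
$\mathbb R^Z$ is positive definite. Indeed, it is the sum of
$\operatorname{diag}(a_i)$ and the matrix with all entries equal to $\lambda$.
Hence $k\le s$.
\end{proof}

It remains to show that the term $\gamma k$ is negligible whenever it matters.

\begin{lemma}\label{lem:few}
If $h(C)<-4$, then $k=O(s^{2/3})$.
\end{lemma}

\begin{proof}
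By Lemma \ref{lem:miyaoka} the sets $Z_i$ are distinct and $4s<A\le c_0s$, where
$c_0=4+\gamma+|c_Y|$. Call an index $i$ \emph{small} if $a_i\le s^{1/3}$. At
most $c_0s^{2/3}$ indices are not small. We may therefore assume that more than
$(\lambda+s^{1/3})^2$ are small. By Deza's theorem there is then a set $K$ of
$\lambda$ points that is contained in $Z_i$ for every small $i$.

Let $I=\{i:K\subset Z_i\}$, let $m=|I|$, and let $l=k-m$. It suffices to bound
$m$. The sets $Z_i\setminus K$ with $i\in I$ are pairwise disjoint. If
$j\notin I$, then $|Z_j\cap K|<\lambda$, so $Z_j$ meets each of them. Thus
$a_j\ge m-\lambda$, and
\begin{equation}\label{eq:lm}
   l\,(m-\lambda)\le c_0s .
\end{equation}
For $p\in Z\setminus K$, let $\rho_p$ be the number of $j\notin I$ with
$p\in Z_j$. Then $r_p\le1+\rho_p\le2+\binom{\rho_p}2$, and therefore
\[
   4s<A\le\sum_{i=1}^k|Z_i\setminus K|=\sum_{p\in Z\setminus K}r_p
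   \le2s+\lambda\binom l2 .
\]
So $l>2\sqrt{s/\lambda}$, and \eqref{eq:lm} gives $m=O(\sqrt s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
a) Let $n>1$ be the least integer prime to $6$ with $k'=\frac12(n^2-1)\ge k$.
Then $k'-k=O(\sqrt k)$. Take the arrangement of $k'$ curves from Proposition
\ref{prop:construction}, and discard $k'-k$ of them. Each discarded curve
contains $O(k)$ singular points. What remains has $ek^2/6+O(k^{3/2})$ quadruple
points and $O(k^{3/2})$ other singular points. By \eqref{eq:index} its defect is
at most $O(k^{3/2})$, which proves the claim.

b) We may assume $h(C)<-4$. Then $1/s=O(k^{-3/2})$ by Lemma \ref{lem:few}, while
$h(C)\ge-4-(\gamma k+c_Y)/s$ by Lemma \ref{lem:miyaoka}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The first assertion is Theorem \ref{thm:surface} for $Y=\P^2$. Here $c_Y=0$ and
$\gamma=d(d-3)$, so Lemma \ref{lem:miyaoka} gives $A\le(4+d(d-3))s$. The
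statements on $H_d(\P^2)$ follow.
\end{proof}

\begin{remark}
Theorem B of \cite{PRS} assumes that no point lies on all the components. Our
arrangements meet this condition once a general member of $|L|$ is added. That
creates only $O(k)$ nodes, so the limit is still $-4$.
\end{remark}

\section{The shifted Halphen cubics}\label{sec:shifted}

We recall what we need from \cite[Section 3]{RU} and \cite[Section 2]{BHRS}. Let
$F=\ker\theta\subset T$ be the group of the three fixed points of $\omega$. Blow
up $T\times T$ at $F\times F$ and divide by the diagonal action of $\omega$. The
quotient $X$ is the blow-up of $\P^2$ at the twelve vertices of the dual Hesse
configuration. Its twelve exceptional curves are the images of the curves
$\ell_i=a$ with $a\in F$. The maps $X\to T/\langle\omega\rangle\cong\P^1$ induced
by the $\ell_i$ are given by the four Hesse singular point cubic pencils. Each
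pencil has nine of the vertices as base points, and each vertex is a base point
of three pencils. The smooth members are the images of the curves $\ell_i=a$
with $a\notin F$.

An arrangement $C$ of $k$ smooth members is thus the same as four finite
$\omega$-stable sets $S_i\subset T\setminus F$ with $\sum|S_i|=3k$. For
$P\in T\times T$ put
\[
   r(P)=\#\{i:\ell_i(P)\in S_i\}.
\]
The quotient map is \'etale away from $F\times F$. So the strict transform of $C$
on $X$ is transversal, and for $r\ge2$ its number $t_r$ of $r$-fold points is one
third of the number of $P$ with $r(P)=r$. The multiplicities of $C$ at the twelve
vertices add up to $9k$. Hence \eqref{eq:index} gives $\delta(C)\ge2t_2+t_3$, and
more precisely
\begin{equation}\label{eq:defect}
   \delta(C)=48+2t_2+t_3\qquad\text{if all twelve vertices are singular on $C$.}
\end{equation}
The Halphen cubics of order $m$ are given by $S_i=T[3m]\setminus F$. They have
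$t_2=0$, $t_3=3k$ and $s\sim3k^2/16$ \cite[Theorems 1 and 2]{BHRS}.

\paragraph{The shift.}
Let $G\subset T$ be a finite $\omega$-stable subgroup whose order $N$ is
divisible by $3$. The number of fixed points of $\omega$ on $G$ is divisible by
$3$, so $F\subset G$. Put $G'=\theta^{-1}(G)$. Then $G'/G\cong\F_3$, and $\omega$
acts trivially on this quotient. Choose $P_0\in G'^2\setminus G^2$. We define the
\emph{shifted Halphen arrangement} by the $\omega$-stable sets
\[
   S_i=\big(\ell_i(P_0)+G\big)\setminus F .
\]

\begin{proposition}\label{prop:shifted}
The shifted Halphen arrangement consists of $k=\frac43N-1$ cubics. Nine of the
vertices are ordinary points of multiplicity $N-1$. The other three have
multiplicity $N$, and each has $N/3$ triple points infinitely near to it. The
remaining singularities are $N(N-3)/3$ ordinary quadruple points. Hence
\[
   \delta=48+N=48+\tfrac34(k+1),\qquad h=-4+\frac{3(N+48)}{N^2+36}.
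\]
\end{proposition}

\begin{proof}
On $(G'/G)^2\cong\F_3^2$ the $\ell_i$ induce the forms $a$, $b$, $a+b$, $a-b$.
Exactly one of them vanishes at the class of $P_0$, say $\ell_1$. Then
$S_1=G\setminus F$, while $S_2,S_3,S_4$ are full cosets of $G$. So one pencil
contributes $N/3-1$ cubics and the others $N/3$ each. This gives $k$ and the
multiplicities at the vertices.

By \eqref{eq:symmetry}, any two of the $\ell_i$ are coordinates on $T\times T$.
So $r(P)\ge2$ if and only if $P\in P_0+G^2$. Of these $N^2$ points, the $3N$ with
$\ell_1(P)\in F$ have $r(P)=3$, and the others have $r(P)=4$. The former map to
$N/3$ points on each of three exceptional curves, and the latter map to no
exceptional curve. Thus $s=12+N^2/3$, and \eqref{eq:defect} gives the defect.
\end{proof}

\paragraph{Optimality.}
We show that a small defect forces each $S_i$ to be close to a coset, and then
that any departure from the coset is too costly. The second step below is a
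standard argument on nearly invariant sets; compare \cite{Fou}.

\begin{proof}[Proof of Theorem \ref{thm:shifted}]
In view of Proposition \ref{prop:shifted}, it remains to prove that if $k$ is
large and $\delta(C)\le48+\frac34(k+1)$, then $C$ is a shifted Halphen
arrangement. All implied constants below are absolute. We have
\begin{equation}\label{eq:small}
   2t_2+t_3\le\tfrac34k+O(1).
\end{equation}
Call $P\in T\times T$ \emph{bad} if $r(P)\in\{2,3\}$. There are at most $3k$ bad
points.

\smallskip
\emph{Step 1: $|S_i|=\frac34k+O(1)$.}
Let $n_1\ge n_2\ge n_3\ge n_4$ be the four cardinalities in decreasing order. At
least two pencils occur, so $n_2\ge3$. Since any two of the $\ell_i$ are
coordinates,
\begin{equation}\label{eq:pairs}
   3t_4\le n_in_j\le3t_4+3k\qquad(i\ne j).
\end{equation}
Using $n_1\ge3k-3n_2$ and $n_3n_4\le n_2^2$, we get
\[
   n_2(3k-4n_2)\le n_1n_2-n_3n_4\le3k .
\]
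For large $k$, the concave function $x(3k-4x)$ exceeds $3k$ at $x=3$ and at
$x=\frac34k-2$. Hence $n_2>\frac34k-2$. Also $n_1(n_2-n_4)\le3k$ and
$n_1\ge\frac34k$, so $n_4\ge n_2-4$. As $\sum n_i=3k$, the claim follows.

\smallskip
\emph{Step 2: the $S_i$ are close to cosets of one subgroup.}
Write $S\approx S'$ if the symmetric difference of $S$ and $S'$ has $O(\sqrt k)$
elements. Let $S_i'$ be the set of $a\in S_i$ such that the curve $\ell_i=a$
contains at most $\sqrt k$ bad points. Then $S_i'$ is $\omega$-stable and
$S_i'\approx S_i$. Put $G_i=S_i'-S_i'$. This set is stable under the units of
$\Z[\omega]$.

Let $i,j,l$ be distinct. By \eqref{eq:symmetry} there are units $u,u'$ with
$u\ell_i+\ell_j=u'\ell_l$. By Step 1 and the definition of $S_i'$, we have
$ua+S_j\approx u'S_l$ for every $a\in S_i'$. Consequently
\begin{equation}\label{eq:invariant}
   t+S_j\approx S_j\qquad\text{for all } t\in G_i+G_i+G_i .
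\end{equation}
Since $\sum_{t\in T}|S_j\cap(t+S_j)|=|S_j|^2$, this implies
$|G_i+G_i+G_i|\le\frac34k+O(\sqrt k)$. Now fix $a\in S_i'$ and let
$t\in G_i+G_i$. The sets $S_i'-a$ and $t+S_i'-a$ both lie in $G_i+G_i+G_i$, and
each has $\frac34k+O(\sqrt k)$ elements. So they meet, which means that
$t\in G_i$. Thus $G_i$ is a subgroup of order $\frac34k+O(\sqrt k)$. The set
$S_i'$ lies in a single coset $K_i$ of $G_i$. This coset is $\omega$-stable, and
$K_i\approx S_i$.

By \eqref{eq:invariant}, $t+K_j$ meets $K_j$ for every $t\in G_i$, so
$G_i\subset G_j$. Hence the four groups coincide. Call this group $G$, and let
$N=\frac34k+O(\sqrt k)$ be its order. By \eqref{eq:pairs}, the number of points
with $r(P)=4$ is of order $k^2$. Only $O(k^{3/2})$ of them have
$\ell_i(P)\notin K_i$ for some $i$. So there is a point $P_0$ with
$K_i=\ell_i(P_0)+G$ for all $i$. In particular, if $\ell_i(P)\in K_i$ holds for
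two indices, then it holds for all four.

\smallskip
\emph{Step 3: the $S_i$ are as claimed.}
Put $\mu=\sum|K_i\setminus S_i|$ and $\nu=\sum|S_i\setminus K_i|$. If
$a\in K_i\setminus S_i$, then all but $O(\sqrt k)$ of the $N$ points of
$P_0+G^2$ with $\ell_i=a$ have $r=3$. If $a\in S_i\setminus K_i$ and $j\ne i$,
then all but $O(\sqrt k)$ of the $N$ points with $\ell_i=a$ and $\ell_j\in K_j$
have $\ell_j\in S_j$ and $r=2$. No point is counted twice here, so
\[
   2t_2+t_3\ge\big(2\nu+\tfrac13\mu\big)\big(N-O(\sqrt k)\big).
\]
Comparing with \eqref{eq:small}, we find $\nu=0$ and $\mu\le3$.

On the other hand $\mu\ge\sum|K_i\cap F|$, because the $S_i$ avoid $F$. If $3$
did not divide $N$, then $\omega$ would have a fixed point on each $K_i$, and
$\mu\ge4$. So $3$ divides $N$, and $F\subset G$. As the $K_i$ are
$\omega$-stable, we have $P_0\in G'^2$. If $P_0\in G^2$, then $\mu\ge12$. Hence
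$P_0\in G'^2\setminus G^2$. One of the $K_i$ then contains $F$, which accounts
for all of $\mu$. Therefore $S_i=K_i\setminus F$ for every $i$, and $C$ is a
shifted Halphen arrangement.
\end{proof}

\end{document}
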